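# Multistability and the hyperchaos threshold of the Sine-Cosine enhanced Duffing map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sine-Cosine chaotification of the Duffing map was designed to replace coexisting attractors by hyperchaos, and the evidence for it has been numerical. We prove that it does not remove multistability. In an explicit unbounded parameter region, stable periodic windows are dense, and generic parameters have infinitely many coexisting attractors. We then repair the technique with a phase dither that tends to zero as the amplitudes grow. The dithered map has a unique, exponentially attracting stationary law. Its Lyapunov exponents are $\log(3B^3/8)$ and $\log(2\beta A/(3B^2))$, up to a vanishing error, so the asymptotic boundary of hyperchaos is $2\beta A=3B^2$. The exponent of the dither size is optimal at this transition. Without dither, the same formulas hold on growing time intervals for most initial conditions.

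## 1 Introduction

Chaos-based cryptography takes its keys from the parameters and initial conditions of a map. Periodic windows and coexisting periodic attractors therefore produce weak keys [1], and many chaotification techniques have been proposed to avoid them. Hua et al. [2] applied a Cosine transform to seed maps. Hua et al. [3] used a discontinuous modular operation in two dimensions. Mellah et al. [4] recently compared several enhancements of one-dimensional maps.

Natiq et al. [5] applied a Sine and a Cosine to the two outputs of the Duffing map. Their simulations indicated a wide hyperchaotic range without periodic behaviors. However, this smooth map has critical curves, and a simulation cannot exclude attractors of long period.

Rigorous results are available for related models. Duarte [6] found elliptic islands for a residual set of large parameters of the standard map, whose positive metric entropy was announced in 2026 [7]. Lian and Stenlund [8] and Blumenthal and Yang [9] obtained a positive Lyapunov exponent (LE) for noisy circle maps. Blumenthal et al. [10, 11] bounded the largest LE from below for noisy area-preserving and dissipative maps. None of these models can have two positive LEs.

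In this work, we establish three results for the map of [5].

1. **Infinite multistability** is generic in an explicit region, which includes part of the hyperchaotic region reported in [5] (Theorem 1). This proves, for a concrete family, the kind of dense windows predicted by Barreto et al. [12].
2. **A small dither removes multistability**, and both LEs are then determined up to an additive $o(1)$ (Theorem 2).
3. **The same LE formulas hold without dither** on finite, growing time intervals (Theorem 3).

To our knowledge, these are the first proofs of such properties for a trigonometric chaotification in two dimensions. Section 2 treats the coexisting attractors, and Section 3 treats hyperchaos. Section 4 compares the results with [5], and Section 5 concludes.

## 2 The enhanced Duffing model

For positive $A,B,\alpha,\beta$, consider

$$
x_{n+1}=A\sin y_n,\qquad y_{n+1}=B\cos(-\beta x_n+\alpha y_n-y_n^3-\xi_{n+1}).\tag{1}
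$$

The dither variables $\xi_n$ are independent and uniform on $[-\varepsilon,\varepsilon]$. The map of [5] is the case $\varepsilon=0$.

Put $K=\beta A$, and let $c$ be the largest zero of the cosine not exceeding $B-1$. Throughout, we assume

$$
B\ge \tfrac{3\pi}{2}+1,\qquad 30\le K\le\max\{75,\ c^4/10\},\qquad 0<\alpha<c^2/8.\tag{H}
$$

Let $q(y)=y^3-\alpha y$, and define the phase $\theta_{n+1}=q(y_n)+\beta x_n+\xi_{n+1}$ modulo $2\pi$. Then $y_n=B\cos\theta_n$ for $n\ge1$, and for $n\ge2$,

$$
\theta_{n+1}=g(\theta_n)+h(\theta_{n-1})+\xi_{n+1},\qquad g(\theta)=q(B\cos\theta),\quad h(\theta)=K\sin(B\cos\theta).\tag{2}
$$

Tangent vectors obey

$$
v_{n+1}=g'(\theta_n)v_n+h'(\theta_{n-1})v_{n-1}.\tag{3}
$$

The $n$-step map of (1) consists of $\Sigma:(x_0,y_0)\mapsto(\theta_1,\theta_2)$, then $n-2$ steps of (2), and finally

$$\Pi(\theta,\theta')=(A\sin(B\cos\theta),\,B\cos\theta').$$

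A *sink* is a periodic orbit with both multipliers inside the unit circle. By this factorization, $\Pi$ sends sinks of (2) to sinks of (1).

### 2.1 Stability of an equilibrium point

We first adapt the trapping argument of [8, 9].

**Proposition 1.** *Let $L=3B^3+KB$ and $0\le\varepsilon\le1/(3L)$. Suppose that $B^3-\alpha B+K\sin B\in2\pi\mathbb Z$. Then (2) has an invariant square on which tangent vectors contract exponentially, for every dither sequence.*

*Proof.* We have $|g'(\theta)|\le3B^3|\theta|$ and $|h'(\theta)|\le KB|\theta|$. If $|\theta_{n-1}|,|\theta_n|\le1/(2L)$, then

$$|\theta_{n+1}|\le \frac1{8L}+\varepsilon<\frac1{2L},\qquad |v_{n+1}|\le\tfrac12\max(|v_n|,|v_{n-1}|).\qquad\square$$

These values of $\alpha$ have spacing $2\pi/B$.

### 2.2 Symbolic orbits

For the rest of Section 2, let $\varepsilon=0$. Define

$$a(y)=\arccos(y/B),\qquad w(y)=K(1-\cos(y-c)).$$

Then $K\sin y=\pm(K-w(y))$, with the sign of $\sin c$. Let $\rho\in(0,0.7)$ solve $w(c+\rho)=7$, and put

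$$
J_0=[c,c+\rho],\qquad J=\{y:\ c^3-8\le y^3\le(c+\rho)^3+8\}\subset[0.97c,\ c+0.83].
$$

On $J$ we have $|a'|\le0.75$ and

$$
\frac{\alpha}{3y^2}\le0.045,\qquad \frac{|a'(y)|}{3y^2}\le0.012,\qquad 
\frac{K|\cos y|}{3y^2}\le\begin{cases}0.4,&y\in J_0,\\0.5,&y\in J.\end{cases}\tag{4}
$$

Only the last bound needs explanation. The ratio increases on $J_0$ up to the value $\sqrt{14K-49}/(3(c+\rho)^2)$. If $K\le c^4/10$, this is at most $\sqrt{1.4}/3<0.4$. Otherwise $c=3\pi/2$ and $K\le75$. Then $c+\rho\ge c+\sqrt{14/75}>5.144$, and the value is at most $\sqrt{1001}/79.3<0.4$.

In both cases, $K\le0.153c^4$ and $K\le0.108(c+\rho)^4$. To the right of $J_0$, the ratio increases by at most $8K/(9(c+\rho)^4)<0.1$. To the left, it is at most $8K/(9(0.97c)^4)<0.2$.

Following the anti-integrable method [13], we construct orbits from integers $m_n$ by solving

$$
y_n^3=\alpha y_n-K\sin y_{n-1}+\theta_{n+1}+2\pi m_n,\qquad \theta_{n+1}=a(y_{n+1}).\tag{$E_n$}
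$$

Here $n$ ranges over a finite or infinite integer interval. At a left end, $y_{n-1}$ is prescribed. At a right end, $\theta_{n+1}$ is prescribed.

**Lemma 1.**

*(i) There is at most one solution in $J$. If a sequence $z_n\in J_0$ satisfies the equations with errors at most $3.5$, then a solution exists and $|y_n^3-z_n^3|<8$. It is Lipschitz in $\alpha$ and the boundary data in the supremum norm, and smooth if the index interval is finite. The Lipschitz constant of $y_n^3$ in $\alpha$ is at most $(\max J)/0.44$.*

*(ii) If two sequences in $J$ satisfy the same equations at all indices at distance less than $r$ from $n$, then their $n$-th terms differ by $O(0.56^r)$.*

*Proof.* In the variables $u_n=y_n^3$, the right side is a $0.56$-contraction in the supremum norm, by (4). It preserves the ball of radius $8$ about $(z_n^3)$, since $3.5+0.56\cdot8<8$. The contraction principle and the implicit function theorem give (i). For (ii), iterate the inequality $|\Delta u_i|\le0.56\max_{|j-i|\le1}|\Delta u_j|$. $\square$

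We will use two observations repeatedly. First, the integer $m_n$ can always be chosen to make the error in $(E_n)$ at most $\pi$. Second, $K\sin y$ covers an interval of length $7>2\pi$ on $J_0$. Hence **every solution can be continued backward forever inside $J_0$**.

**Lemma 2.** *For a dense set of $\alpha_1\in(0,c^2/8)$, there are periodic data $(z_n,m_n)$, with $z_n\in J_0$ and errors at most $3.2$, whose solution satisfies $y_0=c$.*

*Proof.* Fix $\alpha_0$. In the variable $y^3$, the interval $J_0$ has length at least $7/0.4>16$. Apply Lemma 1 on $n\ge1$, with $y_0=c$ and every $z_n^3$ at the midpoint. The solution lies in $J_0$. Continue it backward to a full solution $y_n^*\in J_0$.

Keep its integers and vary $\alpha$. For $\alpha$ close to $\alpha_0$, (4) shows that $\Delta_n=y_n(\alpha)^3-(y_n^*)^3$ satisfies

$$|\Delta_n-(\alpha-\alpha_0)y_n^*|\le0.46\|\Delta\|_\infty .$$

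Thus $\|\Delta\|_\infty\le|\alpha-\alpha_0|(c+0.7)/0.54$. Since $0.46(c+0.7)/0.54<c$, the difference $y_0(\alpha)-c$ has the sign of $\alpha-\alpha_0$.

Now repeat the block $y^*_{-r},\dots,y^*_r$ periodically, and adjust $m_{\pm r}$ so that the errors at $\alpha_0$ are at most $\pi$. The resulting solution is periodic by uniqueness. By Lemma 1(ii), its zeroth term tends to $y_0(\alpha)$ as $r\to\infty$. The intermediate value theorem gives $\alpha_1$ arbitrarily close to $\alpha_0$. $\square$

### 2.3 Coexisting attractors

**Theorem 1.** *Let $\varepsilon=0$, and fix $A,B,\beta$ as in (H). For every $P_0$, the set of $\alpha$ for which (1) has a sink of least period greater than $P_0$ is open and dense in $(0,c^2/8)$. Consequently, infinitely many sinks coexist for a residual set of $\alpha$.*

The Baire argument goes back to Newhouse [14]. The propagation of folds below adapts an idea of Bonatti and Díaz [15]; see Berger [16] for related constructions with non-invertible maps.

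*Proof.* Sinks persist under perturbation, so it suffices to prove density. Take $\alpha_1$ and data $(z_n,m_n)$ of period $p$ from Lemma 2, with solution $\bar y_n(\alpha)$. Let $U=[\alpha_1-\eta,\alpha_1+\eta]\subset(0,c^2/8)$, where $\eta$ is arbitrarily small and satisfies

$$\eta B\le0.05,\qquad |\cos\bar y_0(\alpha)|<\tfrac14(KB)^{-p}\quad(\alpha\in U).\tag{5}$$

We find a sink of arbitrarily large period for some $\alpha\in U$.

*Step 1: A fold.* Put $t_0=3/B^3<0.02$. For $|t|\le t_0$, let $\theta_0=t$ and $y_0=B\cos t$. The term $K\sin y_0$ varies by at most $KBt_0^2/2<0.13$. After adjusting $m_1$, Lemma 1 therefore gives a solution $\hat y_n(t,\alpha)$, $n\ge1$, for all $\alpha\in U$.

At $\alpha=\alpha_1$, set $R(t)=q(y_0)-a(\hat y_1)$. As a function of $y_0$, the second term has Lipschitz constant at most

$$\frac{0.75K}{0.44\cdot3(0.97c)^2}<0.1B^2.$$

So the difference quotients of $R$ with respect to $y_0$ lie in $[2B^2,4B^2]$. It follows that

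$$d:=R(0)-R(\pm t_0)\quad\text{satisfies}\quad 2t_0\le d\le0.1 .$$

Say that a continuous function has a *fold* on an interval if its range has length $d$ and both endpoints are mapped to the same end of that range. A point mapped to the other end is a *tip*. Thus $R$ has a fold on $I_1=[-t_0,t_0]$.

If an interior value of a function $f$ exceeds both endpoint values by at least $d$, then $f$ has a fold on a subinterval. Indeed, take a component of $\{f\ge\max f-d\}$ containing a maximum. The same holds for $-f$.

*Step 2: Backward propagation.* Keep $\alpha=\alpha_1$. We construct intervals $I_1\supset I_2\supset\cdots$ and backward solutions $y_{-j}(t)\in J_0$, $t\in I_j$, such that $w_j=w(y_{-j})$ has a fold on $I_j$ with range in $[0.3,6.8]$. The equations $(E_0)$ and $(E_{-j})$ read

$$w_1=K\pm(R-2\pi m_0),\qquad w_{j+1}=K\pm\big(q(y_{-j})-\theta_{-j+1}-2\pi m_{-j}\big).$$

Since $6.5>2\pi+d$, a suitable $m_0$ starts the induction.

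For $w\in[0.3,6.8]$, we have $dq/dw\ge0.955/0.4>2$ and $|da/dw|\le0.75/\sqrt{2Kw-w^2}<1$. Hence $q(y_{-j})$ changes by at least $2d$ between the endpoints and a tip. The oscillation of $\theta_{-j+1}$ on $I_j$ is at most $d$: use $2t_0\le d$ for $j=1$, and the range of $w_{j-1}$ for $j>1$. So $w_{j+1}$ has a fold on a subinterval $I_{j+1}$. A suitable $m_{-j}$ places its range in $[0.3,6.8]$.

*Step 3: Two connecting orbits.* Take $N$ large, and choose $t^\circ\in I_N$ where $w_N$ takes its middle value. Keep $m_0,\dots,m_{-N+1}$, and continue the solution at $t^\circ$ backward in $J_0$ with new integers. With these data and $\theta_0=t$, Lemma 1 gives $\hat y_n(t,\alpha)$ for $n\le-1$. The remaining equation $(E_0)$ is $G=0$, where

$$G(t,\alpha)=q(y_0)+K\sin\hat y_{-1}-a(\hat y_1)-2\pi m_0.\tag{6}$$

For $t\in I_N$, Lemma 1(ii) gives

$$\hat y_{-1}(t,\alpha_1)-y_{-1}(t)=O(0.56^N),\qquad \hat y_{-N}(t,\alpha_1)-y_{-N}(t^\circ)=O(0.56^N).\tag{7}$$

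The first estimate yields $|G(t,\alpha_1)|<0.1\eta$ on $I_N$. By the second, $w_N(t)-w(\hat y_{-N}(t,\alpha_1))$ has one sign at a tip and the opposite sign at both endpoints. Hence it vanishes at some $t'<t''$ and nowhere between them.

At $t'$ and $t''$, uniqueness in Lemma 1 gives $\hat y_{-j}=y_{-j}$ for $j\le N$. Therefore

$$G(t',\alpha_1)=G(t'',\alpha_1)=0.$$

For $t$ slightly larger than $t'$, we have $G(t,\alpha_1)\ne0$. Indeed, $\hat y_{-1},\dots,\hat y_{-N}$ still lie in $J_0$, where $w$ is injective. If $G$ vanished, the equations would successively force $\hat y_{-j}=y_{-j}$ up to $j=N$, a contradiction.

*Step 4: Closing the orbit.* Put $P=kp+\ell+1$. On the indices $1,\dots,P-1$, use the data

$$z_1,\dots,z_{kp},\ y_{-\ell}(t^\circ),\dots,y_{-1}(t^\circ).$$

Keep their integers, except that the two at the junction are adjusted. Prescribe $y_0=B\cos t$ and $\theta_P=t$, and let $\tilde y_n(t,\alpha)$ be the solution. Define $\tilde G$ by (6), with $\tilde y_{P-1},\tilde y_1$ in place of $\hat y_{-1},\hat y_1$.

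Every zero of $\tilde G$ gives a periodic orbit. Its least period is $P$, since $y_0$ is its only value outside $J$. By Lemma 1(ii), $\tilde G\to G$ uniformly as $k,\ell\to\infty$.

For large $N$ and $\ell$, (5), (7) and Lemma 1 show that $\tilde y_{P-1}\in J_0$ on $I_N\times U$. Thus (4) gives

$$|\partial_\alpha\tilde G+y_0|\le\frac{0.412}{0.44}\max J<0.94\,y_0,\qquad\text{so}\qquad -2B\le\partial_\alpha\tilde G\le-0.3.$$

Hence $\tilde G=0$ defines a smooth function $\alpha(t)\in U$ on $[t',t'']$. As $k,\ell\to\infty$, its endpoint values tend to $\alpha_1$, while some interior value stays away from $\alpha_1$, by Step 3. For all large $k,\ell$, it is therefore not monotone. So $\partial_t\tilde G$ takes both signs along this curve.

*Step 5: Stability.* Let $M:(v_0,v_1)\mapsto(v_P,v_{P+1})$ be the monodromy matrix of (3). By (5) and Lemma 1(ii), $|\cos\tilde y_{ip}|\le\frac12(KB)^{-p}$ for all $1\le i\le k$, with a number of exceptions bounded independently of $k$. Since $|h'|\le KB|\cos y|$, we get $|\det M|\le C_\ell2^{-k}$. Fix $\ell$, and then take $k$ so large that $|\det M|<1/2$.

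The derivatives $v_n=\partial_t\theta_n$, taken at fixed $\alpha$, satisfy

$$(M-I)\binom1{v_1}=\binom0{\partial_t\tilde G},\qquad\text{hence}\qquad \det(M-I)=-M_{12}\,\partial_t\tilde G.$$

The entry $M_{12}$ never vanishes. Otherwise (3) would have a nonzero solution with $v_0=v_P=0$, which would be a fixed vector of the linearized contraction in Lemma 1.

Let $\chi$ be the characteristic polynomial of $M$. We have shown that $\chi(1)$ changes sign along the curve, so $0<\chi(1)<1$ at some point. There,

$$|\chi(0)|<\tfrac12,\qquad \chi(1)>0,\qquad \chi(-1)=2+2\det M-\chi(1)>0.$$

By the Jury criterion, the orbit is a sink. Since $k$ is arbitrarily large, density follows. Intersecting over $P_0$ gives the last assertion. $\square$

## 3 Dithered Sine-Cosine chaotification technique

By Theorem 1, no interval of $\alpha$ in (H) is free of periodic attractors. We now show that a small dither removes all of them. The use of noise to obtain provable LEs follows [8–11]. Put

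$$\Lambda_1=\log\frac{3B^3}{8},\qquad \Lambda_2=\log\frac{2\beta A}{3B^2}.$$

**Theorem 2.** *For every $\delta>0$ there are $B_0$ and $C$ with the following property. Assume (H), $B\ge B_0$, $\varepsilon\le1/B$ and*

$$\varepsilon\,\min\Big\{B^3,\ \frac{B^5}{K},\ KB\big(|\cos B|+B\varepsilon^2\big)\Big\}\ge B^\delta.\tag{8}$$

*(a) The map (1) has a unique stationary law, which is absolutely continuous. The law of $(x_n,y_n)$ converges to it exponentially in total variation, uniformly in the initial condition.*

*(b) For every initial condition with $\cos y_0\neq0$, the LEs almost surely equal constants $\lambda_1\ge\lambda_2$ that do not depend on the initial condition, and*

$$|\lambda_i-\Lambda_i|\le CB^{-\delta/120}\log B,\qquad i=1,2.$$

In the proof, $C$ depends only on $\delta$, and $s=B^{-\delta/10}$. The hypotheses imply $\delta\le2$, $\varepsilon\ge B^{-3}$ and $K\le B^{4-\delta}$.

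### 3.1 Randomness analysis

Write $\langle\cdot\rangle$ for the mean over the circle, $|\cdot|$ for the length of a set, and $y=B\cos\theta$.

**Lemma 3.** *For $\omega>0$, the sets $\{|g'|<B^3\omega\}$ and $\{|\cos y|<\omega\}$ have length at most $C\omega^{1/3}$. The sets $\{|g''|<B^3\omega\}$ and $\{|g'+\zeta|<B^3\omega\}$ have length at most $C\omega^{1/6}$, uniformly in $\zeta\in\mathbb R$. Moreover,*

$$\langle\log|g'|\rangle=\Lambda_1,\qquad \langle\log|h'|\rangle=\Lambda_1+\Lambda_2+O(B^{-1/2}).$$

*Proof.* Choose $\phi$ with $\cos^2\phi=\alpha/(3B^2)$. Then

$$|g'(\theta)|=3B^3|\sin\theta\,\sin(\theta-\phi)\sin(\theta+\phi)|.$$

This gives the first length bound. It also gives the first mean, since $\langle\log|\sin\theta|\rangle=-\log2$.

The trigonometric polynomials $g'+\zeta$ and $g''$ have modulus $bB^3\prod_{j=1}^6|e^{i\theta}-z_j|$, with $b\ge3/8$ and $z_j\in\mathbb C$. This gives their bounds. The density of $\cos\theta$ belongs to $L^{3/2}$, so Hölder's inequality gives the bound for $\cos y$.

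Finally, $|h'|=KB|\sin\theta\cos y|$, and the series $\log|2\cos y|=\sum_{k\ge1}(-1)^{k+1}\cos(2ky)/k$ converges locally in $L^3$. The mean $\langle\cos(2kB\cos\theta)\rangle$ is the Bessel function of order zero at $2kB$, which is $O((kB)^{-1/2})$. Hence $\langle\log|h'|\rangle=\log(KB/4)+O(B^{-1/2})$. $\square$

**Lemma 4.** *Suppose that $f'\ne0$ on an arc $I$, and that $f'$ has a bounded number of monotone pieces. The image of length on $I$ under $f$ modulo $2\pi$ has density $|I|/(2\pi)+O(1/\inf_I|f'|)$.*

*Proof.* On $\mathbb R$, the image density is $1/|f'\circ f^{-1}|$ on $f(I)$ and zero elsewhere. Its total variation is $O(1/\inf_I|f'|)$. The periodization of a function differs from its mean by at most the total variation of that function. $\square$

Define

$$Z=\{|g'|<B^3s\}\cup\{|g''|<B^3s\}.$$

This is a union of boundedly many arcs, and $|Z|\le Cs^{1/6}$.

Given the past up to time $n-1$, the phase $\theta_n$ is uniform on an arc $\Gamma_n$ of length $2\varepsilon$. Call the time $n$ *good* if $\Gamma_n\not\subset Z$. Since $\varepsilon=o(s)$, we then have $|g'|,|g''|\ge B^3s/2$ on all of $\Gamma_n$. By Lemma 4 and (8), conditionally on such a past,

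$$\theta_{n+1}\ \text{has density}\ (1+O(s))/(2\pi).\tag{9}$$

The difficulty is that $Z$ is much wider than the dither, so orbits could remain in it. The next lemma excludes this by using the delayed term $h$.

**Lemma 5.** *There is $N=N(\delta)$ such that, from any state of (2), the phase after $n\ge N$ steps lies in $Z$ with probability at most $Cs^{1/6}$.*

*Proof.* Put $\sigma=\varepsilon s$ and

$$W=\{|\sin\theta|<\sigma\}\cup\{|\cos y|<\sigma B|\sin\theta|\}.$$

*Step 1: Visits to $W$ are rare.* On $\Gamma_n$, the variable $y$ varies by at most $2$. So the zero $c'$ of the cosine nearest to $y$ takes at most two values. Put $f=\cos\theta-c'/B$. On the second part of $W$, we have $|f'/f|>1/(2\sigma)$.

Factoring $f=\frac12e^{-i\theta}(e^{i\theta}-z_1)(e^{i\theta}-z_2)$ gives $|f'/f|\le1+\sum_j|e^{i\theta}-z_j|^{-1}$. Hence $|W\cap\Gamma_n|\le C\sigma$, and $\mathbb P(\theta_n\in W)\le Cs$.

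*Step 2: A density bound.* Outside $W$, we have

$$|h'|\ge KB\sigma\cdot B\sin^2\theta,\qquad |h'|\ge KB\sigma\big(|\cos B|-(B-|y|)\big).$$

Also $B\sin^2\theta\ge\max(B\sigma^2,B-|y|)$ there. Therefore

$$|h'|\ge\tfrac14KB\sigma\big(|\cos B|+B\sigma^2+B-|y|\big).\tag{10}$$

Cut the circle into cells at the zeros of $h'$. On each cell, $|h'|=K\sqrt{B^2-y^2}\,|\cos y|$ is log-concave in $y$, and hence unimodal. Let $\ell_j$ be the minimum of the right side of (10) on the $j$-th cell. There are $O(B)$ cells, and the zeros of $\cos y$ have spacing $\pi$. So, by (8),

$$\sum_j\frac1{\ell_j}\le\frac{C}{KB\sigma}\Big(\frac1{|\cos B|+B\sigma^2}+\log B\Big)\le Cs^{-3}B^{-\delta}\log B\le s.$$

In the $j$-th cell, $Z\setminus W$ is contained in $Z\cap\{|h'|\ge\ell_j\}$, which consists of boundedly many arcs. By Lemma 4, the image under $h$ of length on $Z\setminus W$ has density at most $|Z|/(2\pi)+Cs\le Cs^{1/6}$ on the circle.

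*Step 3: Long stays in $Z$ are rare.* Start from $(\theta_{-1},\theta_0)$, and let $\varphi$ be the dither density on the circle. The joint density of $\theta_1,\dots,\theta_{N+2}$ is

$$\prod_{i=1}^{N+2}\varphi\big(\theta_i-g(\theta_{i-1})-h(\theta_{i-2})\big).$$

Bound each of the first two factors by $B^3$. Then integrate $\theta_1,\dots,\theta_N$ over $Z\setminus W$, in this order. At its turn, each variable occurs in only one remaining factor, through $h$. Step 2 gives

$$\mathbb P(\theta_1,\dots,\theta_N\in Z\setminus W)\le4\pi^2B^6(Cs^{1/6})^N\le s$$

for a suitable $N=N(\delta)$. With Step 1, any $N$ consecutive phases all lie in $Z$ with probability at most $Cs$.

*Step 4: Conclusion.* Suppose that $\theta_n\in Z$ but the last $N$ phases do not all lie in $Z$. Then $\theta_i\notin Z$ and $\theta_{i+1}\in Z$ for one of at most $N$ indices $i$. Such a time $i$ is good. By (9), these events have total probability at most $CN|Z|$. $\square$

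### 3.2 Removing multistability

*Proof of Theorem 2(a).* Lemma 1 with constant data on $\mathbb Z$ gives an equilibrium $\vartheta^*$ of the undithered map (2). We claim that, from every state, some admissible dither sequence produces an orbit converging to $\vartheta^*$.

By Lemma 5, we can reach a good time $n$. Set all dither values after time $n$ to zero. As $\theta_n$ runs over $\Gamma_n$, the phase $\theta_{n+1}$ winds many times around the circle. So there is an inverse branch $\theta_n=\psi(\theta_{n+1})$ on $[0,\pi]$, with $|\psi'|\le2/(B^3s)$.

In $(E_{n+1})$, replace $K\sin y_n$ by $h(\psi(a(y_{n+1})))$. As a function of $y_{n+1}^3$, this term has Lipschitz constant at most $CK/(B^4s)\le Cs^9<0.5$. The proof of Lemma 1 thus applies on the indices $i\ge n+1$, with the same constant data and with $m_{n+1}$ adjusted. By Lemma 1(ii), the resulting orbit converges to $\vartheta^*$. This proves the claim.

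Let $Q$ be the transition kernel. For a small open neighborhood $V$ of $\vartheta^*$, the density of $Q^2$ equals $(2\varepsilon)^{-2}$ on $V\times V$. By the claim, each state $\vartheta$ has an even time $n$ with $Q^n(\vartheta,V)>0$. This probability is lower semicontinuous in $\vartheta$. By compactness, finitely many even times and one positive lower bound suffice for all states.

Two-step returns to $V$ now give a common time $n_0$ and $b>0$ such that

$$Q^{n_0}(\vartheta,\cdot)\ge b\,\mathrm{Leb}|_V\quad\text{for all }\vartheta.$$

This is Doeblin's condition. It yields a unique stationary law and uniform exponential convergence in total variation. The law is absolutely continuous because $Q^2$ has a density. These conclusions pass to (1) through $\Pi$, whose Jacobian is nonzero almost everywhere. $\square$

### 3.3 Generating hyperchaotic behaviors

*Proof of Theorem 2(b).* We first use the stationary chain, which is ergodic. Put $E=s^{1/12}\log B$.

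By Lemma 5 and (9), the law of $\theta_n$ is within $Cs^{1/6}$ of the uniform law in total variation. Its conditional density given the past is at most $B^3$. By Lemma 3, the following variables therefore have $L^2$ norm $O(\log B)$:

- $\log|g'(\theta_n)|$ and $\log|h'(\theta_n)|$;
- the negative part of $\log|g'(\theta_n)+\zeta|$, for any $\zeta$ determined by the past.

By Cauchy–Schwarz, an event of probability $O(s^{1/6})$ contributes $O(E)$ to their expectations. Lemma 3 and the multiplicative ergodic theorem give

$$\mathbb E\log|g'|=\Lambda_1+O(E),\qquad \lambda_1+\lambda_2=\mathbb E\log|h'|=\Lambda_1+\Lambda_2+O(E).\tag{11}$$

*Upper bound.* Put $\tau=\sqrt{KB}\le B^{5/2}$. In the norm $\max(\tau|v_{n-1}|,|v_n|)$, one step of (3) has norm at most $|g'(\theta_n)|+\tau$. Outside $Z$, we have $\tau/|g'|\le s$. Hence

$$\lambda_1\le\mathbb E\log(|g'|+\tau)\le\Lambda_1+O(E).$$

*Lower bound.* Take $v_0=0$ and $v_1=1$. The ratios $r_n=v_{n+1}/v_n$ are almost surely nonzero and satisfy

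$$r_n=g'(\theta_n)+\zeta_n,\qquad \zeta_1=0,\qquad \zeta_{n+1}=h'(\theta_n)/r_n.$$

Here $\zeta_n$ is determined by the past up to time $n-1$. If $n$ is good, then $|g''|\ge B^3s/2$ on $\Gamma_n$. So $|r_n|<\varepsilon B^3s^2$ has conditional probability at most $2s$. Outside that event, (8) gives

$$|\zeta_{n+1}|\le\frac{KB}{\varepsilon B^3s^2}\le B^3s^8.$$

If also $\theta_{n+1}\notin Z$, then $r_{n+1}=g'(\theta_{n+1})(1+O(s^7))$. All the exceptions together have probability $O(s^{1/6})$. Thus $\mathbb E\log|r_n|\ge\Lambda_1-O(E)$, uniformly in $n$. Since $v_{n+1}=r_1\cdots r_n$, we get $\lambda_1\ge\Lambda_1-O(E)$. With (11), both formulas follow.

*Other initial conditions.* The LEs do not change when finitely many invertible factors are deleted. Convergence in total variation therefore extends the result to the phase process started from any $(x_0,y_0)$.

Finally, $\det D\Sigma=\beta K\cos y_0\ne0$, and $D\Pi$ is bounded. Lemma 3 and the Borel–Cantelli lemma give $\log|\det D\Pi(\theta_{n-1},\theta_n)|=o(n)$ almost surely. So (1) has the same LEs as (2). $\square$

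### 3.4 Hyperchaos without dither

**Theorem 3.** *Fix $\beta$ and let $\varepsilon=0$. Let $A,B\to\infty$ subject to (H), with $N\le B^{1/8}$ and $N/\log B\to\infty$. Choose $(x_0,y_0)$ uniformly in $[-A,A]\times[-B,B]$. Then the singular values $S_1\ge S_2$ of the $N$-step Jacobian of (1) satisfy*

$$\frac1N\log S_i-\Lambda_i\to0\quad\text{in probability},\qquad i=1,2.$$

*Proof.* We use the standard cutting of an expanding curve into full branches. Condition on $y_0$. The law of $\theta_1$ is within $O(1/K)$ of the uniform law in total variation, so we may take it to be uniform. Then $\theta_2=g(\theta_1)+e_1$, with $e_1$ constant.

Suppose that $\theta_{n+1}=f_n(\theta_n)$, where $f_n=g+e_n$ on $[0,2\pi)$, with

$$|e_n'|\le2B^{2.4},\qquad |e_n''|\le B^2.$$

On the set $\{|g'|\ge B^{2.6}\}$, we have $f_n'=g'(1+O(B^{-0.2}))$ and $|f_n''|\le CB^3$. Cut this set into arcs that $f_n$ maps onto a translate of $[0,2\pi)$ by $2\pi\mathbb Z$, up to endpoints. Discard the boundedly many incomplete arcs. Each arc $I$ has length $O(B^{-2.6})$, and on it

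$$|f_n'|=\frac{2\pi}{|I|}\big(1+O(B^{-2})\big).$$

By Lemma 3, the arcs cover the circle except for length $O(B^{-2/15})$. For each arc, put $e_{n+1}=h\circ f_n^{-1}$. Since $|h'|\le B^5$ and $|h''|\le2B^6$, the chain rule shows that $e_{n+1}$ satisfies the same bounds. So the construction continues.

The phases follow a given chain of arcs $I_1,\dots,I_N$ with probability

$$\big(1+O(NB^{-2})\big)\prod_{n=1}^N\frac{|I_n|}{2\pi}.$$

Independent uniform variables $\Theta_n$ follow it with probability equal to the product alone. They follow some chain with probability $1-O(NB^{-2/15})=1-o(1)$. Hence the two sequences can be coupled so that they follow the same chain with probability $1-o(1)$.

By Lemma 3, with probability $1-o(1)$, all the numbers $|\sin\Theta_n|$ and $|\cos(B\cos\Theta_n)|$ are at least $1/B$. On these events, replacing $\theta_n$ by $\Theta_n$ changes $\log|g'|$ and $\log|h'|$ by $o(1)$, uniformly in $n$. The matrices $D\Sigma$, $D\Pi$ and their inverses have norm $B^{O(1)}$ with probability $1-o(1)$.

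Use the solution $v_{n+1}=f_n'(\theta_n)v_n$ for a lower bound on $S_1$, and the norm of Section 3.3 for an upper bound. Together with the determinant, this gives

$$\log S_1=\sum_{n=1}^N\log|g'(\Theta_n)|+o(N),\qquad \log(S_1S_2)=\sum_{n=1}^N\log|h'(\Theta_n)|+o(N).$$

By Lemma 3, the summands have uniformly bounded variances and the required means. Chebyshev's inequality completes the proof. $\square$

## 4 Comparison and key analysis

### 4.1 Hyperchaotic range

The second LE in Theorems 2 and 3 is positive if $2\beta A\ge(1+\eta)3B^2$, and negative if $2\beta A\le(1-\eta)3B^2$, for any fixed $\eta>0$ and large $B$. Thus increasing $B$ raises the largest LE but eventually destroys hyperchaos.

For $\beta=5$, the boundary is $B\approx7.07$ at $A=15$ and $B\approx3.16$ at $A=3$. The hyperchaotic regions reported in [5] end at $B=7.3$ and $B=4$, respectively. This is only a comparison, since our asymptotic theorems do not certify such small amplitudes.

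### 4.2 Size of the dither

The choice $\varepsilon=1/B$ satisfies (8) whenever $B^{1+\delta}\le K\le B^{4-\delta}$.

Now consider the transition regime $K=\kappa B^2$, with $\kappa$ fixed and $\delta$ small. There $\varepsilon=B^{-4/3+\delta}$ suffices for every large $B$. If $|\cos B|\ge B^{-\delta}$, which excludes only a set of amplitudes of density zero, then $\varepsilon=B^{-3+3\delta}$ suffices.

By Proposition 1, the conclusion fails for $\varepsilon\le B^{-3}/(9+3\kappa)$ and suitable $\alpha$. Hence the exponent $-3$ cannot be improved.

### 4.3 Weak keys

Condition (H) includes $\beta=5$, $\alpha=1$, $A\in[12,15]$ and $B\in[5.72,7.3)$, which lie in the hyperchaotic region reported in [5]. It does not include their encryption key, for which $B\approx3.5$.

Within (H), every interval of $\alpha$ contains a subinterval on which an open set of initial conditions gives asymptotically periodic sequences. The periods can be long and the basins small, so this is compatible with the simulations of [5].

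The dither can be drawn once and shared. By Fubini's theorem, for almost every fixed dither sequence, Theorem 2(b) holds for almost every initial condition.

## 5 Conclusion

The Sine-Cosine enhanced Duffing map has dense periodic windows and generic infinite multistability throughout the region (H). For large amplitudes, a vanishingly small phase dither gives a single stationary regime, with explicit formulas for both LEs and the hyperchaos boundary $2\beta A=3B^2$.

For the undithered map, these formulas are proved only on finite time intervals. Whether it has two positive LEs for infinite time on a set of positive area is not settled here. All results concern exact arithmetic, and they do not establish the security of any cipher.
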